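\documentclass[prd,12pt,nofootinbib,onecolumn]{revtex4-2}
\usepackage{bm,amsmath,amssymb,booktabs}

\begin{document}
\title{Waveform-independent bounds on the localization of extreme mass ratio inspirals with space-based detector networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A recent numerical forecast found that one month of joint observation by LISA, TAIJI, and TianQin reduces the sky area of an extreme mass ratio inspiral (EMRI) by up to two orders of magnitude relative to LISA alone. That forecast used a single waveform model. In this work, we derive closed-form bounds on the fully marginalized Fisher sky area that hold for any slowly evolving waveform model, including models with inclined orbits, self-force corrections, or environmental effects. Invariance under time translation and redshift gives a lower bound on the area for standalone LISA. The rotating baseline gives an upper bound for a network, even when both polarizations are unknown functions of time. We evaluate the bounds in the long-wavelength approximation for 30 days of steadily accumulating signal. Near the normal to LISA's plane, the LISA--TAIJI pair alone reduces the area by factors above 200, 650, and 1100 at root-mean-square frequencies of 5, 10, and 15~mHz, for at least half of the source orientations. At 15~mHz the factor exceeds 480 for every orientation. We estimate that the finite arm length lowers the first three figures by less than a factor of two. In a representative direction, the network area is fixed to within 35\% without any waveform model. We also bound the information lost to an arbitrary number of concurrent signals.
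\end{abstract}

\maketitle

\section{Introduction}

Extreme mass ratio inspirals (EMRIs) are expected to be long-lived sources for the space-based gravitational-wave (GW) missions LISA~\cite{LISA}, TAIJI~\cite{TAIJI}, and TianQin~\cite{TQ}. Their use as standard sirens and their association with host galaxies depend on how well they are localized~\cite{Babak}. Joint observations are known to improve the localization of massive black hole binaries substantially~\cite{Ruan}, and several TAIJI orbits have been proposed with such observations in mind~\cite{Wang}.

Zhang and Wang~\cite{ZW} extended these studies to EMRIs, using numerical Fisher information matrices (FIMs) for a twelve-parameter model of eccentric equatorial inspirals. For one month of data, their median sky area falls by a factor of 22--24 when TAIJI joins LISA, and by a factor of about 95 when TianQin is added as well. They also found that a second concurrent EMRI has little effect. It remained open whether these conclusions survive in more general waveform models. The standalone reference is also unsettled. Reference~\cite{ZW} gives $2.67~{\rm deg}^2$ for one month at a signal-to-noise ratio (SNR) of about 42, whereas Speri \textit{et al.}~\cite{Speri} obtain $30$--$500~{\rm deg}^2$ for three months at an SNR of 30 with circular orbits.

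The closest analytic work is that of Wen and Chen~\cite{WC}, recently revisited in Ref.~\cite{Tissino}. They treat short signals with known or unknown waveform, and long signals known up to their arrival time. They neglect the sky derivative of the antenna pattern. Neither case describes a month of EMRI data. Marginalizing over the masses removes most of the Doppler information, after which the antenna term is of leading importance for LISA. In a network, the same term can partly cancel the time-delay term.

In this work, we keep both terms and bound the marginalized sky area from both sides, for any model of the inspiral. The ratio of the bounds is a guaranteed network gain. In the long-wavelength approximation it reaches three orders of magnitude with only two constellations. We use several established ideas: the variational form of the FIM~\cite{WC}, the null stream~\cite{GT}, the degeneracy between mass and Doppler shift (see, e.g., Ref.~\cite{Bonvin}), and localization by differential delay and Doppler shift~\cite{Stein}. The new results are the two bounds, the control of the antenna term by pairing a source with its mirror image, and the resulting gain. All numbers below are evaluations of closed formulas.

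Section~\ref{sec2} specifies the networks and Sec.~\ref{sec3} the class of waveforms. Section~\ref{sec4} sets out the detector response and the FIM. Section~\ref{sec5} derives the bounds for isolated and concurrent EMRIs, and Sec.~\ref{sec6} gives conclusions and limitations.

\section{Space-based GW detector networks}\label{sec2}

We set the speed of light to one and observe during $|t|\le T/2$. The center $\bm r_d$ of each constellation moves on a circle of radius $R=499$~s in the ecliptic, with angular frequency $\nu=2\pi/{\rm yr}$. For LISA,
\begin{equation}
\bm r_L=R(\hat{\bm x}\cos\nu t+\hat{\bm y}\sin\nu t).
\end{equation}
TianQin and TAIJI lead LISA by $20^\circ$ and $40^\circ$. The LISA--TAIJI baseline therefore has length $B=2R\sin20^\circ=341$~s.

The bounds apply to any such network. For explicit values we use LISA and TAIJIp~\cite{Wang}. Their unit normals $\bm N_L$ and $\bm N_T$ have ecliptic latitude $30^\circ$ and rotate with the orbit, so that
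\begin{equation}\label{normals}
|\dot{\bm N}_d|=\tfrac{\sqrt3}{2}\nu,\qquad |\bm N_T-\bm N_L|^2=3\sin^220^\circ .
\end{equation}
The ecliptic projection of $\bm N_L(0)$ lies along the $\hat{\bm x}$ axis. We label the source direction $\bm n$ by its latitude $\beta$ and by its longitude $\lambda$ measured from $\bm N_L(0)$. The cosines $c_d=\bm n\cdot\bm N_d=\cos\theta_d$ are then
\begin{equation}\label{cosines}
c_d(t)=\tfrac12\sin\beta+\tfrac{\sqrt3}{2}\cos\beta\,\cos(\lambda-\lambda_d-\nu t),
\end{equation}
with $\lambda_L=0$ and $\lambda_T=40^\circ$.

The noise is Gaussian, stationary, and independent between constellations, with strain power spectral densities $S_d$. For explicit values we assume $S_T\le S_L/3$ over the signal band. This is conservative, since the median SNRs of Ref.~\cite{ZW} correspond to $S_T/S_L\simeq0.22$.

\section{GW waveform of extreme mass ratio inspirals}\label{sec3}

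An EMRI waveform is a sum of harmonics with slowly varying amplitudes and frequencies~\cite{Hughes},
\begin{equation}
(h_+,h_\times)^{\rm T}=\Re\sum_k h_k(t)\,e^{i\Phi_k(t)},\qquad h_k\in\mathbb C^2,\quad \omega_k=\dot\Phi_k>0 .
\end{equation}
We do not specify $h_k$ or $\Phi_k$, and we usually omit the index $k$. An infinitesimal change of the parameters other than $\bm n$ replaces $h$ by $h+\eta$, with $\eta=\delta h+ih\,\delta\Phi$. These variations form a real linear space $\mathcal N$. Our only assumption on the model is that
\begin{equation}\label{sym}
h,\quad Jh,\quad i\omega h,\quad i\omega t\,h\ \in\mathcal N,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The four variations are a change of distance, a rotation about the line of sight, a time translation, and a change of redshift. In the last two we drop derivatives of the slow amplitudes relative to $\omega h$, as is usual in the adiabatic approximation.

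In the model of Ref.~\cite{ZW}, a time translation moves the initial orbital elements and phases along the inspiral, and a redshift rescales both masses. Equation~\eqref{sym} equally holds for inclined orbits, self-force corrections, environments, and modified dynamics with tensor polarizations, provided the arrival time and redshift are unknown.

The source enters the bounds through the measure
\begin{equation}
\int d\mu\,(\cdots)=\sum_k\int_{-T/2}^{T/2}\frac{|h_k|^2\,dt}{S_L(\omega_k)}(\cdots),\qquad \rho_0^2=\int d\mu .
\end{equation}
In the long-wavelength approximation, $\rho_0$ is the SNR that LISA would record if it faced the source. We write $\langle\cdot\rangle$ for averages with weight $d\mu$ and $\langle\cdot\rangle_\omega$ for averages with weight $\omega^2d\mu$, and define
\begin{equation}
\bar\omega^2=\langle\omega^2\rangle,\qquad \sigma^2=\langle t^2\rangle-\langle t\rangle^2,\qquad \Lambda=\tfrac12\sqrt{1-|\langle e^{2i\nu t}\rangle_\omega|^2}.
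\end{equation}
Let $u_1$ and $u_2$ be the root-mean-square residuals of $R\cos\nu t$ and $R\sin\nu t$, under $\langle\cdot\rangle_\omega$, after subtraction of the best linear functions of $t$.

We call a signal \emph{steady} if both weights are uniform in time. In that case
\begin{equation}\label{steady}
\sigma=\frac{T}{\sqrt{12}},\quad \Lambda=\frac12\sqrt{1-\frac{\sin^2\nu T}{(\nu T)^2}},\quad u_1\le\frac{R(\nu T)^2}{12\sqrt5},\quad u_2\le\frac{R(\nu T)^3}{120\sqrt7}.
\end{equation}
The inequalities follow from the Lagrange remainder on interpolating the cosine at two Gauss--Legendre nodes and the sine at three. The second interpolant is linear because the sine is odd. Chebyshev nodes give $u_1\le R(\nu T)^2/16$ and $u_2\le R(\nu T)^3/192$ for every signal, steady or not.

The degree of circular polarization of a harmonic is $v=2\Im(h_+^*h_\times)/|h|^2\in[-1,1]$, where $h_+$ and $h_\times$ now denote the components of $h$. Reflecting the source in a plane containing the line of sight gives its \emph{mirror image}. The image has the same $\mu$ and $\omega$, and the opposite $v$ in every harmonic at all times. A source and its image are equally likely in an isotropic, parity-symmetric population.

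\section{Detector response and Fisher information matrix formalism}\label{sec4}

\subsection{Marginalized sky information}

Harmonic $k$ appears in the noise-orthogonal time-delay interferometry (TDI) channels of constellation $d$ as $F_dh_k\exp[i\Phi_k(t+\bm n\cdot\bm r_d)]$. The response matrix $F_d(t,\omega,\bm n)$ has two columns and may be complex. We use the standard stationary-phase inner product, in which different harmonics are orthogonal~\cite{BC}. We label all data by the time at which the wavefront passes the barycenter, neglecting corrections of relative order $\nu R=10^{-4}$. All bounds for isolated sources are derived within this description.

Let $\bm\delta\perp\bm n$ be a sky displacement, and let $\delta F_d$ be the corresponding derivative of $F_d$ with the polarization basis parallel transported. The $2\times2$ sky FIM, marginalized over all other parameters, is the quadratic form~\cite{WC}
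\begin{equation}\label{fim}
\Gamma(\bm\delta)=\min_{\eta\in\mathcal N}\sum_{d,k}\int\frac{dt}{S_d}\left|\delta F_d\,h+F_d\left(i\omega\,\bm\delta\cdot\bm r_d\,h+\eta\right)\right|^2 .
\end{equation}
The same $\eta$ appears in every detector. The sky area, defined as in Ref.~\cite{ZW}, is
\begin{equation}
\Delta\Omega=2\pi/K,\qquad K=\sqrt{\det\Gamma}.
\end{equation}
We write $\overline K$ for the mean of $K$ over a source and its mirror image. Then $2\pi/\overline K$ is the harmonic mean of their two areas.

Three properties of the response are needed. The first is the largest operator norm, $p_d=\max\|F_d\|$, taken over the signal. The second is any constant $\alpha_d$ such that
\begin{equation}\label{alphadef}
\left\langle\|\delta F_d-F_d\,\kappa(\bm\delta)\|^2\right\rangle\le\alpha_d^2|\bm\delta|^2,
\end{equation}
where $\kappa=\kappa_1I+\kappa_2J$ is a chosen real matrix that is linear in $\bm\delta$ and independent of $t$ and $k$. It measures the change of antenna pattern that distance and polarization angle cannot absorb. The third is the antenna phase gradient $\bm\gamma_d\perp\bm n$, defined by
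\begin{equation}\label{gammadef}
\bm\delta\cdot\bm\gamma_d=\frac{\Im(h^\dagger M_dh)}{|h|^2},\qquad M_d=(F_d^\dagger F_d)^{-1}F_d^\dagger\,\delta F_d .
\end{equation}

\subsection{Long-wavelength response}

These quantities have closed forms in the long-wavelength approximation~\cite{Cutler}, where $F_d$ is a real $2\times2$ matrix and scalar transfer functions are absorbed into $S_d$. We assume $c_d>0$ throughout the observation and omit the index $d$.

Write $\bm N=c\,\bm n+s\,\bm e_1$, with $s=\sin\theta$ and $\bm e_2=\bm n\times\bm e_1$. The axes $\bm X=c\,\bm e_1-s\,\bm n$ and $\bm Y=\bm e_2$ span the constellation plane. For a strain tensor $H$, the two channels can be taken as $(H_{XX}-H_{YY})/2$ and $H_{XY}$. Parallel transport gives $\delta\bm e_j=-\delta_j\bm n$, and hence $\delta H=-\bm n\otimes H\bm\delta-H\bm\delta\otimes\bm n$. Therefore
\begin{equation}\label{response}
F={\rm diag}\!\left(\frac{1+c^2}{2},\,c\right),\qquad \delta F=s\,{\rm diag}(c,1)\,\mathsf R,\qquad \mathsf R=\delta_1I+\delta_2J .
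\end{equation}
Thus $p=(1+c_{\max}^2)/2$, and the smaller singular value of $F$ is $c$.

Comparing diagonal entries verifies the identity
\begin{equation}
\delta F=2\tan(\theta/2)\,F\mathsf R-q(c)\,{\rm diag}(1,-1)\,\mathsf R,\qquad q(c)=\frac{(1-c)^{3/2}}{(1+c)^{1/2}} .
\end{equation}
The matrices $xI+yJ$ form a copy of the complex numbers and are unchanged by rotations of the polarization basis. Fix a basis on the sky, let $\varphi(t)$ be the azimuth of $\bm N$ in it, and regard $\bm\delta$ as a complex number $\delta$. Then $2\tan(\theta/2)\mathsf R$ corresponds to $\delta\,\zeta^*$, where $\zeta=2\tan(\theta/2)e^{i\varphi}$ is the stereographic image of $\bm N$. Choosing $\kappa$ to correspond to $\delta\,\zeta_0^*$, for any constant $\zeta_0$, gives
\begin{equation}\label{kappa}
\|\delta F-F\kappa\|\le\left[q(c)+p\,|\zeta(t)-\zeta_0|\right]|\bm\delta| .
\end{equation}
Stereographic images obey
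\begin{equation}\label{chord}
|\zeta-\zeta'|=\frac{2|\bm N-\bm N'|}{\sqrt{(1+c)(1+c')}} .
\end{equation}
With $\zeta_0=\zeta(\langle t\rangle)$ and Eq.~\eqref{normals}, we may therefore take
\begin{equation}\label{alpha}
\alpha=q(c_{\min})+\frac{\sqrt3\,p\,\nu\sigma}{1+c_{\min}} .
\end{equation}

For any real $2\times2$ matrix $M$,
\begin{equation}\label{odd}
\Im(h^\dagger Mh)=\tfrac12(M_{12}-M_{21})\,v\,|h|^2 .
\end{equation}
Applying this to $M=F^{-1}\delta F$ gives
\begin{equation}\label{gamma}
\bm\gamma=v\,g(c)\,\bm n\times\bm N,\qquad g(c)=\frac{1+3c^2}{2c(1+c^2)} .
\end{equation}
The function $g$ decreases on $(0,1]$ to $g(1)=1$. Let $g_*$ be its value at the smallest of the cosines $c_L(t)$ and $c_T(t)$. Since
\[
|g_T\bm N_T-g_L\bm N_L|^2=(g_T-g_L)^2+g_Tg_L|\bm N_T-\bm N_L|^2,
\]
we obtain
\begin{equation}\label{gstar}
|\bm\gamma_T-\bm\gamma_L|^2\le\gamma_*^2\equiv(g_*-1)^2+3g_*^2\sin^220^\circ .
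\end{equation}

\section{Localization of EMRIs with detector networks}\label{sec5}

We first limit what LISA can achieve alone and then guarantee what a network achieves. We compare the two for a one-month observation and finally add concurrent signals.

\subsection{Lower bound on the sky area of standalone LISA}

\textbf{Result 1.} \textit{Let $\chi=|\bm n\times\hat{\bm x}|$, $p=p_L$, and $\alpha=\alpha_L$. For any model satisfying Eq.~\eqref{sym} and any response,}
\begin{equation}\label{floor1}
K_L\le\rho_0^2\left[\alpha+p\bar\omega u_2\right]\left[\alpha+p\bar\omega(\chi u_1+u_2)\right].
\end{equation}
\textit{For the long-wavelength response, in addition,}
\begin{equation}\label{floor2}
\overline K_L\le\rho_0^2\sqrt{\left[\alpha^2+p^2\bar\omega^2u_2^2\right]\left[\alpha^2+p^2\bar\omega^2(\chi u_1+u_2)^2\right]} .
\end{equation}

\textit{Proof.} Let $\bm\ell(t)=\bm\ell_0+\bm\ell_1t$ be the best linear fit to $\bm r_L(t)$. By Eq.~\eqref{sym}, the variation
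\begin{equation}\label{trial}
\eta=-\left[\kappa(\bm\delta)+i\omega\,\bm\delta\cdot\bm\ell(t)\right]h
\end{equation}
belongs to $\mathcal N$. Inserting it in Eq.~\eqref{fim} leaves the residual
\begin{equation}\label{resid}
Zh+i\omega\tau F_Lh,\qquad Z=\delta F_L-F_L\kappa,\quad \tau=\bm\delta\cdot(\bm r_L-\bm\ell).
\end{equation}
For a unit vector $\bm\delta$, the norms of the two terms are at most $\rho_0\alpha$ and $\rho_0p\bar\omega(|\bm\delta\cdot\hat{\bm x}|u_1+u_2)$.

Choose an orthonormal sky basis with $\bm\delta^{(1)}\cdot\hat{\bm x}=0$, so that $|\bm\delta^{(2)}\cdot\hat{\bm x}|=\chi$. The triangle inequality and $\det\Gamma\le\Gamma_{11}\Gamma_{22}$ give Eq.~\eqref{floor1}.

If $F_L$ is real, the cross term in the square of Eq.~\eqref{resid} is $-2\omega\tau\,\Im(h^\dagger Z^{\rm T}F_Lh)$. By Eq.~\eqref{odd} it is odd in $v$, so it cancels between the mirror images. The pair means of $\Gamma_{11}$ and $\Gamma_{22}$ are thus bounded by $\rho_0^2$ times the two brackets in Eq.~\eqref{floor2}. The Cauchy--Schwarz inequality gives $\overline K_L\le(\overline\Gamma_{11}\overline\Gamma_{22})^{1/2}$, which completes the proof.\hfill$\square$

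The position and velocity of LISA therefore carry no sky information, and only the curvature of its path remains. Over one month the effective baselines are $u_1\le4.96$~s and $u_2\le0.217$~s for a steady signal.

\subsection{Upper bound on the sky area of a network}

Let $w_d>0$ be a constant such that $F_d^\dagger F_d\,S_L/S_d\ge w_dI$ over the signal. A constellation for which no such constant exists is left out, which can only reduce the information. Let $\bm r_c$ and $\bm\gamma_c$ be the $w_d$-weighted means of $\bm r_d$ and $\bm\gamma_d$. Define
\begin{equation}
C(t)=\sum_dw_d(\bm r_d-\bm r_c)(\bm r_d-\bm r_c)^{\rm T},\qquad A=\max_{k,t}\sum_dw_d|\bm\gamma_d-\bm\gamma_c|^2 .
\end{equation}
The matrix $C(t)$ rotates rigidly in the ecliptic, with constant eigenvalues $C_1\ge C_2$ in that plane. We set
\begin{equation}\label{Q}
Q=\bar\omega^2|\sin\beta|\sqrt{C_1C_2+(C_1-C_2)^2\Lambda^2}.
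\end{equation}

\textbf{Result 2.} \textit{For any space $\mathcal N$, including the space of all functions $\eta_k(t)$, and any response,}
\begin{equation}\label{ceil1}
K_{\rm net}\ge\rho_0^2\left(\bar\omega\sqrt{C_1}-\sqrt A\right)\left(\frac{Q}{\bar\omega\sqrt{C_1}}-\sqrt A\right)
\end{equation}
\textit{whenever the last factor is positive. For the long-wavelength response, in addition,}
\begin{equation}\label{ceil2}
\overline K_{\rm net}\ge\rho_0^2\left(Q-A/2\right).
\end{equation}

\textit{Proof.} Project each term of Eq.~\eqref{fim} onto the range of $F_d$. At fixed $(k,t)$, the integrand is then at least
\[
\frac1{S_L}\sum_dw_d\left|M_dh+i\omega\,\bm\delta\cdot\bm r_d\,h+\eta\right|^2 .
\]
Keep only the real component of each vector along $ih/|h|$. This component is
\[
|h|\left[\bm\delta\cdot(\omega\bm r_d+\bm\gamma_d)+\phi\right],\qquad \phi=\Im(h^\dagger\eta)/|h|^2 .
\]
The number $\phi$ is common to all detectors, and minimizing over it subtracts the weighted mean. Hence
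\begin{equation}\label{UV}
\Gamma(\bm\delta)\ge\|U\bm\delta+V\bm\delta\|^2,\qquad U\bm\delta=\omega\,\bm\delta\cdot(\bm r_d-\bm r_c),\quad V\bm\delta=\bm\delta\cdot(\bm\gamma_d-\bm\gamma_c),
\end{equation}
in the real Hilbert space with norm $\|f\|^2=\sum_dw_d\int f_d^2\,d\mu$. The squared Hilbert--Schmidt norm of $V$ is at most $\rho_0^2A$.

The Gram matrix $U^{\rm T}U$ is the projection of $\rho_0^2\bar\omega^2\langle C\rangle_\omega$ onto the plane of the sky. The traceless part of $C(t)$ rotates at frequency $2\nu$, so the eigenvalues of $\langle C\rangle_\omega$ in the ecliptic are
\[
\tfrac12\left[C_1+C_2\pm(C_1-C_2)\,|\langle e^{2i\nu t}\rangle_\omega|\right].
\]
Their product is $C_1C_2+(C_1-C_2)^2\Lambda^2$. Projection onto the sky multiplies the determinant by $\sin^2\beta$ and does not increase the largest eigenvalue. The singular values of $U$ therefore satisfy
\begin{equation}
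s_1s_2=\rho_0^2Q,\qquad s_2\le s_1\le\rho_0\bar\omega\sqrt{C_1}.
\end{equation}

Put $x=\rho_0\sqrt A$. The hypothesis of Eq.~\eqref{ceil1} ensures $s_2>x$. Weyl's inequality for singular values then gives $K_{\rm net}\ge(s_1-x)(s_2-x)$. At fixed $s_1s_2$ this expression decreases with $s_1$, and inserting the upper bound on $s_1$ gives Eq.~\eqref{ceil1}.

For the long-wavelength response, Eq.~\eqref{gamma} shows that mirror reflection leaves $U$ unchanged and reverses $V$. Let $U_j$ and $V_j$ be the images of an orthonormal sky basis. The square root of the Gram determinant of two vectors is the norm of their wedge product, and
\begin{equation}
(U_1+V_1)\wedge(U_2+V_2)+(U_1-V_1)\wedge(U_2-V_2)=2\,(U_1\wedge U_2+V_1\wedge V_2).
\end{equation}
The triangle inequality now gives $\overline K_{\rm net}\ge\|U_1\wedge U_2\|-\|V_1\wedge V_2\|$. The first term is $\rho_0^2Q$. The second is at most $(\|V_1\|^2+\|V_2\|^2)/2\le\rho_0^2A/2$. This proves Eq.~\eqref{ceil2}.\hfill$\square$

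For LISA and TAIJIp we can take $w_L=c_{L,\min}^2$ and $w_T=3c_{T,\min}^2$. Then
\begin{equation}\label{pair}
C_1=wB^2,\quad C_2=0,\quad A\le w\gamma_*^2,\qquad w=\left(\frac1{c_{L,\min}^2}+\frac1{3c_{T,\min}^2}\right)^{-1}.
\end{equation}
The delay along the baseline measures one sky coordinate, and its change as the baseline turns measures the other. No source parameter can imitate either effect, because both are differences between detectors.

With TianQin included, $C_1C_2=4\mathcal A^2w_Lw_Tw_{TQ}/(w_L+w_T+w_{TQ})$, where $\mathcal A=0.0206\,R^2$ is the area of the triangle of constellations. Equation~\eqref{Q} thus separates triangulation from baseline rotation.

\subsection{Network gain for an isolated EMRI}

Define the gain as $G=\Delta\Omega_L/\Delta\Omega_{\rm net}=K_{\rm net}/K_L$. The ratio of the right sides of Eqs.~\eqref{ceil1} and \eqref{floor1} is a lower bound on $G$ for every source. The bounds on mirror pairs give a stronger statement for half of the sources.

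\textbf{Result 3.} \textit{For the long-wavelength response and any model satisfying Eq.~\eqref{sym}, at least one member of every mirror pair observed by LISA and TAIJIp has}
\begin{equation}\label{gain}
G\ge\frac{w\left(\bar\omega^2B^2\Lambda|\sin\beta|-\gamma_*^2/2\right)}{\sqrt{\left[\alpha^2+p^2\bar\omega^2u_2^2\right]\left[\alpha^2+p^2\bar\omega^2(\chi u_1+u_2)^2\right]}} .
\end{equation}
\textit{The same bound holds when TianQin is added.}

\textit{Proof.} If both members violated Eq.~\eqref{gain}, averaging over the pair and using Eq.~\eqref{floor2} would contradict Eqs.~\eqref{ceil2} and \eqref{pair}. An additional detector can only increase Eq.~\eqref{fim}.\hfill$\square$

Table~\ref{tab} evaluates the bounds for steady signals with $T=30$~days, for which $\nu T=0.516$ and $\Lambda=0.146$. Other signals are covered by inserting their own $\bar\omega$, $\sigma$, $\Lambda$, $u_1$, and $u_2$. As a guide to the frequency, the fiducial source of Ref.~\cite{ZW} has a primary mass of $10^6M_\odot$ and a spin of $0.9$. Twice its orbital frequency at the innermost stable circular orbit is $14.6$~mHz.

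\begin{table}[t]
\caption{\label{tab}Bounds for LISA and LISA--TAIJIp with the long-wavelength response, $S_T\le S_L/3$, and a steady 30-day signal. Frequencies denote $\bar\omega/2\pi$. The areas, in ${\rm deg}^2$, are harmonic means over a mirror pair at 15~mHz and $\rho_0=50$, and they scale as $\rho_0^{-2}$. Bounds are rounded in the conservative direction. Antipodal directions give the same values.}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{cc|cc|ccc|c|cc}
\toprule
 & & & & \multicolumn{3}{c|}{$G\ge$ (half of sources)} & $G\ge$ (all) & & \\
$\beta$ & $\lambda$ & $w$ & $\alpha$ & 5 mHz & 10 mHz & 15 mHz & 15 mHz & $\Delta\Omega_L\ge$ & $\Delta\Omega_{\rm net}\le$\\
\midrule
$10^\circ$ & $0^\circ$ & 0.455 & 0.146 & 53 & 220 & 450 & -- & 320 & 0.70\\
$30^\circ$ & $0^\circ$ & 0.566 & 0.133 & 210 & 650 & 1100 & 480 & 210 & 0.20\\
$45^\circ$ & $0^\circ$ & 0.560 & 0.137 & 260 & 720 & 1100 & 610 & 160 & 0.14\\
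$60^\circ$ & $0^\circ$ & 0.478 & 0.164 & 200 & 560 & 930 & 510 & 120 & 0.14\\
$30^\circ$ & $20^\circ$ & 0.562 & 0.174 & 130 & 410 & 710 & 330 & 130 & 0.20\\
$45^\circ$ & $-30^\circ$ & 0.278 & 0.209 & 61 & 190 & 330 & 140 & 92 & 0.28\\
$45^\circ$ & $45^\circ$ & 0.375 & 0.291 & 47 & 150 & 280 & 140 & 59 & 0.21\\
$90^\circ$ & -- & 0.188 & 0.396 & 18 & 71 & 140 & 77 & 41 & 0.30\\
\bottomrule
\end{tabular}
\end{table}

As a representative example, take $(\beta,\lambda)=(45^\circ,0^\circ)$. Equation~\eqref{cosines} gives $0.9456\le c_L\le0.9660$ and $0.7066\le c_T\le0.9076$. Hence $w=0.560$, $p=0.967$, $\alpha=0.137$, $\chi=0.707$, and $\gamma_*^2=0.52$. At 15~mHz we have $\bar\omega B=32.2$. The numerator of Eq.~\eqref{gain} is $59.8$ and the denominator is $0.0507$, which gives a gain of about $1180$.

The gain is largest near LISA's normal, where LISA is most sensitive but its antenna pattern changes least with direction. The 15~mHz bound is still above $100$ at the ecliptic pole, $60^\circ$ from the normal.

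The network bound is close to the true area. To see this, use Eq.~\eqref{trial} in all detectors, with a common $\kappa$. Take the ratios $S_L/S_d$ to be constant, and define $C^+$, $Q_+$, and the centroid as before but with weights $W_d=p_d^2S_L/S_d$. Let $\bm\ell$ be the linear fit to this centroid. The centroid is a rotated and shortened copy of $\bm r_L$, so its mean squared residual is at most $u_1^2+u_2^2$. The cross terms again cancel between mirror images, and the parallel-axis identity gives
\begin{equation}
\overline\Gamma\le\rho_0^2\left[\bar\omega^2\langle C^+\rangle_\omega+EI\right],\qquad
E=\sum_d\frac{S_L}{S_d}\alpha_d^2+\bar\omega^2(u_1^2+u_2^2)\sum_dW_d ,
\end{equation}
as quadratic forms on the sky plane. Since $\sqrt{\det}$ is concave on positive semidefinite $2\times2$ matrices,
\begin{equation}
\overline K_{\rm net}\le\rho_0^2\left(Q_+^2+E\,\bar\omega^2\,{\rm tr}\,C^++E^2\right)^{1/2}.
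\end{equation}

In the example above, set $S_T=S_L/3$ and $\zeta_0=\zeta_T(0)$. Equations~\eqref{kappa} and \eqref{chord} allow $\alpha_T=0.26$ and $\alpha_L=0.75$. With $W_L=0.934$ and $W_T=2.49$, we find $E<1.6$, $Q_+=72.8$, and $\bar\omega^2{\rm tr}\,C^+=703$. Therefore
\begin{equation}
59.8\le\overline K_{\rm net}/\rho_0^2\le80.3 .
\end{equation}
At $\rho_0=50$, the harmonic-mean area lies between $0.10$ and $0.14~{\rm deg}^2$. This holds both for a waveform known up to Eq.~\eqref{sym} and for a completely free waveform.

These network areas are similar to the LISA--TAIJI medians of $0.11$--$0.12~{\rm deg}^2$ in Ref.~\cite{ZW}. The larger gain comes from the standalone mission. Our lower bounds on $\Delta\Omega_L$ are in line with the finite-arm results of Ref.~\cite{Speri}, and lie one to two orders of magnitude above the median in Ref.~\cite{ZW}. They also correct the known-waveform formula $K=\rho_0^2\bar\omega^2R^2(\nu T)^3|\sin\beta|/\sqrt{8640}$ of Ref.~\cite{WC}, which does not marginalize over redshift. At LISA's normal and 15~mHz, that formula exceeds Eq.~\eqref{floor2} by a factor of about 40.

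Table~II of Ref.~\cite{ZW} suggests a reason for the difference. In every column, including the one-year column, the fractional errors of both masses and the absolute errors of spin and eccentricity all equal $10^{-3}/{\rm SNR}$ to about 3\%. A one-sided finite difference with step $10^{-3}$ produces this value when the step is large enough to decorrelate the waveform. Such differences would not span the last two variations in Eq.~\eqref{sym}, and would retain spurious Doppler information. We have not verified this explanation, and none of our results depends on it.

\subsection{Concurrent EMRI signals}

Overlapping EMRIs have been studied numerically in Refs.~\cite{ZW,Agrawal}. Additional sources only add nuisance parameters, so Result~1 remains valid. To find their effect on Result~2, we must keep the overlaps between different frequency tracks, and we therefore work with real time series. We use the long-wavelength response and proportional noise spectra. Replacing $S_T$ by the larger $S_L/3$ achieves this and only discards information.

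Let $y(t-t_*)$ be the whitened two-component waveform of the target, with plunge time $t_*$. Let $\mathsf F(t)$ be the noise-weighted response of all channels, and let $\Pi(t)$ project onto the orthogonal complement of its range. Every variation of the target waveform lies in the kernel of $\Pi$. The surviving sky derivative is
\begin{equation}
z(t)=\mathsf A(t)\,y(t-t_*)+\mathsf B(t)\,\dot y(t-t_*),\qquad
\mathsf A=\Pi\,\delta\mathsf F,\quad \mathsf B=\Pi\,{\rm diag}(\bm\delta\cdot\bm r_d)\,\mathsf F .
\end{equation}
Its squared norm is the free-waveform information that Result~2 bounds from below.

\textbf{Result 4.} \textit{Let the concurrent sources be arbitrary, with $N_p$ parameters in total. Let $t_*$ be independent of them and uniform on an interval of length $T_*$. Then the jointly marginalized information along $\bm\delta$ is at least $\|z\|^2-\mathcal L$, where}
\begin{equation}\label{loss}
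\mathbb E\,\mathcal L\le\frac{N_p}{T_*}\left[\max_t\|\mathsf A\|\,\sup_f|\tilde y(f)|+\max_t\|\mathsf B\|\,\sup_f|2\pi f\,\tilde y(f)|\right]^2 .
\end{equation}

\textit{Proof.} Let $\mathcal V$ be the span of the parameter derivatives of the other signals. The distance of the sky derivative from $\ker\Pi+\mathcal V$ equals the distance of $z$ from $\Pi\mathcal V$. We may thus take $\mathcal L=\sum_j(\psi_j|z)^2$, where $\{\psi_j\}$ is an orthonormal basis of $\Pi\mathcal V$. This basis has at most $N_p$ elements and does not depend on $t_*$.

As a function of $t_*$, the product $(\psi_j|z)$ is the cross-correlation of $\mathsf A^{\rm T}\psi_j$ with $y$ plus that of $\mathsf B^{\rm T}\psi_j$ with $\dot y$. By Parseval's theorem and the triangle inequality, its $L^2$ norm over all $t_*$ is at most the bracket in Eq.~\eqref{loss}. Squaring, dividing by $T_*$, and summing over $j$ proves the claim.\hfill$\square$

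The other sources may be loud and mutually degenerate. For an order-of-magnitude estimate, consider one harmonic with chirp rate $\dot f$ and keep only the delay term. Stationary phase then gives a fractional loss of about $3N_p/(2\dot fTT_*)$ along the less well measured sky axis. For $T=30$~days, $\dot fT_*=3$~mHz, and twelve parameters per source, this is roughly $0.2\%$ per concurrent EMRI. The result does not cover the scenario of Ref.~\cite{ZW} with identical frequency tracks, where the plunge times are not independent.

\section{Conclusion and discussions}\label{sec6}

We have bounded the Fisher sky area of EMRIs without choosing a waveform model. Standalone LISA is limited by symmetries shared by all such models. A network measures differences between constellations, which no change of the waveform can absorb. Adding parameters to the model therefore cannot weaken either bound.

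In the long-wavelength approximation, two constellations give a one-month gain above $10^3$ near LISA's normal at 15~mHz, for at least half of the source orientations. The gain is several hundred over a broad range of surrounding directions. This compares with the median gains of about 24 for two constellations and 95 for three in Ref.~\cite{ZW}. Our values refer to specified directions and steady signals, and they are not all-sky medians. The network bound becomes weak near the ecliptic and near the constellation planes.

Equations~\eqref{floor1} and \eqref{ceil1} hold for the full TDI response, but we have evaluated their constants only in the long-wavelength approximation. At normal incidence, the leading correction arises because the arms, of length $L$, sample the wave at a distance $L/(2\sqrt3)$ from the center. This adds to $\delta F$ an imaginary term of norm $\omega L/(4\sqrt3)$, which can be included by adding $1.2$~s to $u_2$. Doing so lowers the mirror-pair gains in the second row of Table~\ref{tab} by factors of $1.2$, $1.5$, and $1.9$ at 5, 10, and 15~mHz. This first-order estimate is not a bound. It suggests that the guaranteed gain with finite arms is several hundred at 10--15~mHz.

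Like the forecasts they extend, our results describe the local, high-SNR form of the likelihood~\cite{Vallisneri}. They do not address secondary sky modes, the search problem, or the precision of the intrinsic parameters. Within that scope, they also provide a check on numerical forecasts: any EMRI Fisher matrix should respect Eqs.~\eqref{floor1} and \eqref{ceil1}, whichever waveform model it uses.

\end{document}
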